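\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title[Many-Sided Matching in Closed Form]{Many-Sided Matching in Closed Form:\\
Forests, Cycles, and Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bojilov and Galichon solved the two-sided matching model with quadratic
surplus, normal characteristics and logit heterogeneity in closed form. This
paper determines how far their theorem extends to markets with more sides. In
all dimensions, the equilibrium has a closed form if and only if the graph of
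interactions between the sides has no cycle. The impossibility holds even for
formulas that use radicals, exponentials, logarithms, indefinite integrals and
spectral decompositions of symmetric matrices of any size. When three or more
sides all interact, the Galois group of the equilibrium conditions is the full
symmetric group, whatever the numbers of characteristics. For every graph, the
equilibrium is an infinitely nested matrix square root, which converges at an
explicit geometric rate.
\end{abstract}

\maketitle
\noindent{\footnotesize\textbf{JEL codes}: C78, C62, C65.}

\section{Introduction}

Production often brings together more than two parties. A venture needs a
founder, an investor and a manager, and a supply chain joins firms from several
tiers. The logit assignment model of Choo and Siow \cite{CS} adapts readily to
such markets, but it describes the equilibrium only implicitly. For two sides,
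Bojilov and Galichon \cite[Theorem 1]{BG} removed this difficulty in the
quadratic-normal case: the optimal matching is normal, and its covariance is a
finite expression in matrix square roots of the primitives.

This paper asks which markets admit such a formula. There are $K$ sides, each
with any number of characteristics, and a graph $G$ records which pairs of
sides interact in the surplus. We prove three results.

First, the equilibrium of every such market is an infinitely nested matrix
square root (Theorem~\ref{thm:formula}). Second, if $K\geq3$ and all pairs
interact, the Galois group of the equilibrium conditions is the full symmetric
group on their complex solutions (Theorem~\ref{thm:galois}). The problem
therefore cannot be broken into equations of lower degree. Third, a finite
formula exists exactly when $G$ is a forest (Theorem~\ref{thm:main}).

The last statement needs more than unsolvability by radicals. The square root
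of a $5\times5$ matrix is itself not expressible by radicals, so that test would
reject even the formula of \cite{BG}. We allow a formula to diagonalize
symmetric matrices of any size, and show that a single cycle still rules it
out.

\textbf{Literature Review.} The continuous version of the Choo--Siow model is
due to Dupuy and Galichon \cite{DG}, and matching for teams to Carlier and
Ekeland \cite{CE}. The two-sided formula of \cite{BG} was obtained again and
extended by Janati et al.\ \cite{JMPC} and by Mallasto, Gerolin and Minh
\cite{MGM}. Haasler et al.\ \cite{HRCK} study costs with a tree structure.
Georgakis and Panaretos \cite{GP} give the Gaussian solution on any finite
tree, even in Hilbert space. The existence of a closed form on forests is thus
known. For general graphs the closest work is by Naepels, Freulon and Panaretos
\cite{NFP}, who prove that the optimum is normal, characterize it by an
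implicit system, and study its stability. Our contribution concerns the
solution of that system when the graph has cycles.

With one characteristic per side and a complete graph, the same system defines
the dual maximum likelihood estimator of a correlation matrix. Am\'endola and
Zwiernik \cite{AZ} count its complex solutions for $K\leq9$, partly by
numerical methods, and find $5,14,43,144$ for $K=3,4,5,6$. A count does not
decide whether a closed form exists. Galois obstructions have been found for
other Gaussian problems, for instance in \cite{SUZ} and \cite{W}, and Duff
\cite{Duff} develops them into a measure of complexity. We follow Harris
\cite{H} in computing a Galois group through monodromy and transpositions. Our
treatment of integrals and exponentials is Liouville's; see \cite{Kh}.

\textbf{Organization of the paper.} Section~\ref{sec:model} sets up the model.
Section~\ref{sec:formulas} states and proves the three theorems, and
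Section~\ref{sec:conclusion} concludes. The Appendix lists the standard facts
used in the proofs.

\textbf{Notation.} Side $i$ has $d_i\geq1$ characteristics, and $N=\sum_id_i$.
Matrices of order $N$ are partitioned into blocks $M_{ij}$ by sides, and
$\dg M$ is the block-diagonal part of $M$. We write $M^\top$ for the transpose,
without conjugation, and $\|M\|$ for the Frobenius norm. Among the complex
symmetric matrices, $\cD$ is the space of block-diagonal ones, and $\cA_G$ is
the space of those with $M_{ij}=0$ unless $ij$ is an edge of $G$.

\section{Model}\label{sec:model}

\subsection{Environment}
There are $K\geq2$ populations of equal mass. A team has one member from each,
everybody is matched, and utility is transferable.

\medskip
\textbf{Assumption 1: Surplus.} For a simple graph $G$ on $\{1,\dots,K\}$ and a
real \emph{affinity matrix} $A\in\cA_G$, a team with characteristics
$x=(x_1,\dots,x_K)$ has observable surplus
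\[
\Phi(x)=\sum_{i<j}x_i^\top A_{ij}x_j=\tfrac12x^\top Ax .
\]

\textbf{Assumption 2: Unobservable Heterogeneity.} Tastes are of the continuous
logit type with total scale $\sigma>0$. Following the characterization in
\cite{DG,BG}, we take this to mean that the equilibrium matching attains
\begin{equation}\label{eq:welfare}
\mathcal W=\sup_\pi\ \mathbb E_\pi[\Phi(X)]-\sigma\,\mathbb E_\pi[\log\pi(X)],
\end{equation}
where $\pi$ ranges over the densities on $\mathbb R^N$ with the prescribed
marginals.

\medskip
\textbf{Assumption 3: Observable Heterogeneity.} The marginal law of $X_i$ is
$\mathcal N(0,S_i)$, with $S_i$ positive definite. We collect the $S_i$ in a
block-diagonal matrix $S$.

\subsection{Equilibrium Conditions}
The next lemma is the characterization in \cite[Section 2]{NFP}. We include its
proof for completeness.

\begin{lemma}\label{lem:eq}
The unique equilibrium is $\mathcal N(0,\Sigma)$, where $\Sigma$ is the only
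real positive definite matrix such that
\begin{equation}\label{eq:system}
\dg\Sigma=S,\qquad \Sigma^{-1}=D-A/\sigma\quad\text{for some }D\in\cD .
\end{equation}
\end{lemma}

\begin{proof}
The positive semidefinite matrices with $\dg\Sigma=S$ form a compact set. On
it, $\tr(A\Sigma)+\sigma\log\det\Sigma$ has a positive definite maximizer, whose
first-order condition is \eqref{eq:system}. Let $\pi_0$ be the normal density
attached to any positive definite solution. Then $\Phi-\sigma\log\pi_0$ is a sum
of quadratic functions of the separate $x_i$. So the objective in
\eqref{eq:welfare} is a constant minus $\sigma\,\mathbb E_\pi[\log(\pi/\pi_0)]$,
and $\pi_0$ is its only maximizer.
\end{proof}

\section{Closed-Form Formulas}\label{sec:formulas}

\subsection{Equilibrium Computation Problem}
Standardize the characteristics by setting
\[
B=\sigma^{-1}S^{1/2}AS^{1/2},\qquad \Sigma=S^{1/2}CS^{1/2}.
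\]
Conditions \eqref{eq:system} become $\dg C=I$ and $C^{-1}+B\in\cD$. Let
$J(M)=M-2\dg M$ be the operation that reverses the sign of the diagonal blocks.

\begin{theorem}\label{thm:formula}
Suppose that Assumptions 1 to 3 hold.

(i) For every graph, $C=U+\sqrt{I+U^2}$, where
\[
U=B+I+J\sqrt{I+\Big(B+I+J\sqrt{I+(\cdots)^2}\Big)^2}.
\]
Precisely, put $U_0=0$, $U_{n+1}=B+I+J\sqrt{I+U_n^2}$ and $r=(2K+1)\|B\|$. Then
\[
\Big\|U_n+\sqrt{I+U_n^2}-C\Big\|\leq r\Big(\frac r{\sqrt{1+r^2}}\Big)^n .
\]

(ii) If $G$ is a forest, then on each edge
\begin{equation}\label{eq:edge}
C_{ij}=2B_{ij}\Big(I+\sqrt{I+4B_{ij}^\top B_{ij}}\Big)^{-1}.
\end{equation}
Any other off-diagonal block $C_{ij}$ is the product of these matrices along the
path from $i$ to $j$, and is zero if there is no such path.
\end{theorem}

Part (ii) is the known case \cite{GP}. For two sides and invertible $A_{12}$ it
is the theorem of \cite{BG}. The recursion in part (i) is an instance of
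Peaceman--Rachford splitting \cite{LM}.

\begin{proof}
\textbf{The nested root.} Let $U=(C-C^{-1})/2$, so that
$\sqrt{I+U^2}=(C+C^{-1})/2$. The equilibrium conditions give $J(C)=C-2I$ and
$J(C^{-1})=-C^{-1}-2B$. Hence $U$ is a fixed point of the recursion.

Since $\dg C=I$, the eigenvalues of $C$ are at most $K$. Therefore
\[
\|C-I\|^2\leq K\tr\big((C-I)(I-C^{-1})\big)=K\tr\big((C-I)B\big),
\]
and $\|C-I\|\leq K\|B\|$. Also $C^{-1}-I=\dg(BC)-B$ has norm at most
$(K+1)\|B\|$. Thus $2\|U\|\leq r$.

The map $J$ is an isometry, so Fact~\ref{f:lip} gives $\|U_n-U\|\leq\|U\|$ for
all $n$. The spectra of $U$ and $U_n$ then lie in $[-r,r]$, where
$\sqrt{1+u^2}$ has Lipschitz constant $\kappa=r/\sqrt{1+r^2}$. Hence
$\|U_n-U\|\leq\kappa^nr/2$. The bound follows because $u+\sqrt{1+u^2}$ is
$2$-Lipschitz.

\textbf{Forests.} A singular value decomposition shows that the matrix
\eqref{eq:edge} is a strict contraction, that $C_{ji}=C_{ij}^\top$, and that
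$C_{ij}(I-C_{ij}^\top C_{ij})^{-1}=B_{ij}$. Choose a root in each tree and give
the roots independent standard normal vectors. For a child $j$ of $i$, put
$X_j=C_{ij}^\top X_i+\epsilon_j$ with independent
$\epsilon_j\sim\mathcal N(0,I-C_{ij}^\top C_{ij})$. All marginals are standard
normal, and the cross terms of the log-density are the $x_i^\top B_{ij}x_j$.
By Lemma~\ref{lem:eq} this is the equilibrium.
\end{proof}

\subsection{Galois Group of the Equilibrium Conditions}
The equilibrium depends on $A$ and $\sigma$ only through $A/\sigma$, so from now
on $\sigma=1$. We let the primitives $(A,S)$ range over the complex space
$\cA_G\times\cD$. A \emph{solution} is any invertible complex symmetric matrix
that satisfies \eqref{eq:system}. The solutions form the fibers of the map
\[
\phi(A,D)=\big(A,\ \dg(D-A)^{-1}\big),\qquad \det(D-A)\neq0 .
\]
Up to sign, the Jacobian of $\phi$ is the determinant of
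\[
H_\Sigma:\cD\to\cD,\qquad H_\Sigma(\Theta)=\dg(\Sigma\Theta\Sigma).
\]
A solution is \emph{simple} if $H_\Sigma$ is invertible, and \emph{critical}
otherwise. The equilibrium is simple, since $H_\Sigma$ is then positive definite
on real matrices. At $A=0$, the solution $\Sigma=S$ is simple for every
invertible $S$.

By Fact~\ref{f:cover}, there is a hypersurface $\cH$ of primitives outside which
there are exactly $\delta$ solutions, all simple. We include $\{\det S=0\}$ in
$\cH$. Continuation along loops that avoid $\cH$ permutes the solutions. The
resulting group $\Gamma$ is transitive, and it is the Galois group of
\eqref{eq:system} over the field of rational functions of $(A,S)$.

\begin{theorem}\label{thm:galois}
Let $G$ be the complete graph on $K\geq3$ sides. For all $d_1,\dots,d_K$, the
group $\Gamma$ is the full symmetric group on the $\delta$ solutions.
\end{theorem}

We shall find a transitive subgroup generated by transpositions. The main
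difficulty is that solutions may escape to infinity along $\cH$. The first
lemma, which holds for every graph, shows that the components where this
happens can be ignored.

Call an irreducible component $\cZ$ of $\cH$ \emph{conic} if it is invariant
under $(A,S)\mapsto(tA,S)$ for all $t\neq0$. If $\cZ$ is not conic, call
$p\in\cZ$ \emph{regular} if $\cH$ is smooth at $p$ and this scaling is
transversal to it. Regular points form a nonempty Zariski open subset of $\cZ$.
A small loop around $\cZ$ is called a \emph{meridian}, and so is the permutation
that it induces.

\begin{lemma}\label{lem:conic}
(i) Let $p$ be a regular point of a nonconic component $\cZ$. In each nontrivial
cycle of the meridian at $p$, the solutions converge to a critical solution
$\Sigma^\sharp$ at $p$. It belongs to a holomorphic family of critical solutions
over a neighborhood of $p$ in $\cZ$, and the image of $d\phi$ at $\Sigma^\sharp$
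is the tangent space $T_p\cZ$.

(ii) The meridians of the nonconic components generate a transitive subgroup of
$\Gamma$.
\end{lemma}

\begin{proof}
(i) On a branch of solutions put $\ell=\tr(SD)$, $f=\det(D-A)$ and
$w=\ell-\log f$. Since $d\log f=\tr(S\,dD)-\tr(\Sigma\,dA)$, we have the envelope
formula
\begin{equation}\label{eq:envelope}
dw=\tr(D\,dS)+\tr(\Sigma\,dA).
\end{equation}
Near $p$, write the primitives as $(e^zA(y),S(y))$ with $y\in\cZ$. Then $(z,y)$
are local coordinates. For a cycle of length $m$, put $z=\tau^m$. Its branches
join into one function $D(\tau,y)$, which is holomorphic for $\tau\neq0$. It is
meromorphic at $\tau=0$ because the branches are algebraic. Thus $f$ is $\tau^k$
times a nonvanishing holomorphic function, for some integer $k$.

By \eqref{eq:envelope}, $\partial_zw=\tr(\Sigma A)=\ell-N$. Multiplying by $z$
gives
\[
z\partial_z\ell-z\ell=z\partial_z\log f-Nz=k/m+O(\tau).
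\]
If $\ell$ had a pole at $\tau=0$, so would the left side. Hence $\ell$ is
holomorphic, the left side vanishes at $\tau=0$, and $k=0$. It follows that $w$
is holomorphic in $(\tau,y)$. So $\partial_yw$ and $\partial_zw=\ell-N$ are both
bounded, and by \eqref{eq:envelope} so is $D$.

Thus $D$ is holomorphic at $\tau=0$ and $f$ does not vanish there, so $D(0,y)$
defines a holomorphic family of solutions over $\cZ$. If $m\geq2$ they are
critical, by the implicit function theorem. The image of $d\phi$ is then a
proper subspace containing $T_p\cZ$, and so equals it.

(ii) The subgroup $\Gamma_0$ generated by these meridians is normal, so $\Gamma$
permutes its orbits transitively. Take any loop $(A(\theta),S(\theta))$ that
avoids $\cH$. It can be deformed into $(\varepsilon A(\theta),S(\theta))$ without
meeting a conic component, and then perturbed so that it avoids $\cH$. By
Fact~\ref{f:meridian}, its permutation is unchanged up to conjugation and
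multiplication by an element of $\Gamma_0$.

For small $\varepsilon$, the solution close to $S(\theta)$ returns to itself
along the new loop. Hence every element of $\Gamma$ fixes some orbit of
$\Gamma_0$. By Fact~\ref{f:groups}, there is only one orbit.
\end{proof}

For the rest of this subsection $G$ is complete and $K\geq3$. Every invertible
symmetric matrix is then a solution for exactly one value of the primitives.
For $Y\in\cA_G$, put $P_Y(\Theta)=\dg(Y\Theta Y)$, so that
\[
H_{I+Y}=I+P_Y .
\]
If $Y$ is real, $P_Y$ is self-adjoint. If $Y$ involves only some of the
characteristics, $P_Y$ is the operator of that submarket extended by zero.

Call $F=e_\alpha e_\beta^\top+e_\beta e_\alpha^\top$ \emph{elementary} if the
characteristics $\alpha$ and $\beta$ belong to different sides. The nonzero
eigenvalues of $P_F$ are $1$ and $-1$, both simple, and $P_F(F^2)=F^2$. In
particular
\begin{equation}\label{eq:elementary}
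\det H_{I+\rho F}=1-\rho^4 .
\end{equation}

\begin{lemma}\label{lem:components}
Let $R$ be an irreducible component of the hypersurface of critical solutions on
which $\det S$ does not vanish identically. Then $R$ contains $I+\ii F$ or
$I-\ii F$ for some elementary $F$.
\end{lemma}

\begin{proof}
Let $\chi(\lambda,Y)=\det(\lambda-P_Y)$. This polynomial is monic in $\lambda$.
It is homogeneous when $\lambda$ has weight two and $Y$ has weight one, and so
are its factors.

\textbf{Small markets.} We first show that $\chi$ is irreducible when the
dimensions are $(d,d,1)$. Take $Y_{12}=\operatorname{diag}(\rho_1,\dots,\rho_d)$,
$Y_{13}=tu$ and $Y_{23}=tv$, with $\rho,u,v$ real and generic. Then
\[
P_Y=\begin{pmatrix}P_0&t^2b\\ t^2b^\top&0\end{pmatrix},
\qquad b=(uu^\top,vv^\top),
\]
where $P_0$ is the operator of the first two sides. Its eigenvalues
$\pm\rho_k\rho_l$, for $k\leq l$, are distinct and nonzero. The components of $b$
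along its eigenvectors are nonzero multiples of $u_ku_l\pm v_kv_l$, and
$b^\top P_0^{-1}b=2(\sum_ku_kv_k/\rho_k)^2\neq0$. With
$\chi_0(\lambda)=\det(\lambda-P_0)$ we have
\[
\chi=\lambda\chi_0(\lambda)-t^4\psi(\lambda),\qquad
\psi(\lambda)=\chi_0(\lambda)\,b^\top(\lambda-P_0)^{-1}b .
\]
The roots of $\lambda\chi_0$ are simple, and none is a root of $\psi$. By
Eisenstein's criterion this polynomial is irreducible in $\mathbb C[\lambda,t]$.
As $\chi$ is monic in $\lambda$, it is irreducible before specialization too.

\textbf{Factors in a general market.} Let $q\neq\lambda$ be a monic irreducible
factor of $\chi$. We claim that $q(1,F)=0$ for some elementary $F$.

The sum of the squares of the roots of $q(\cdot,Y)$ is a quartic form in $Y$. For
real $Y$ the roots are real, so the form is nonnegative. It is not identically
zero, because $q$ is not a power of $\lambda$. Its mean over independent standard
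normal entries is therefore positive, so it contains a monomial whose exponents
are all even. Such a monomial involves at most two independent entries. Hence
there are distinct elementary $F,F'$ such that $q(\lambda,\rho F+\rho'F')$ is not
a power of $\lambda$.

Apart from $\lambda$, the irreducible factors of $\chi(\lambda,\rho F+\rho'F')$
are as follows.
\begin{itemize}
\item If $F$ and $F'$ share a characteristic and involve two sides, they are
$\lambda\pm(\rho^2+\rho'^2)$.
\item If they share a characteristic and involve three sides, the only one is
$\lambda^2-\rho^4-\rho'^4$.
\item If they share none, they are $\lambda\pm\rho^2$ and $\lambda\pm\rho'^2$,
together with $\lambda\pm\rho\rho'$ when $F$ and $F'$ join the same two sides.
\end{itemize}
One of these divides the restriction of $q$. Unless it is $\lambda\pm\rho\rho'$,
setting $\rho$ or $\rho'$ to zero shows that $q$ has a nonzero root at an
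elementary matrix. In the remaining case, add a characteristic from a third side
to form a submarket of dimensions $(2,2,1)$. The polynomial of this submarket is
irreducible, so it divides the restriction of $q$, and the same conclusion holds.

So $q(\cdot,F)$ has a nonzero root for some elementary $F$. Place $F$ in a
submarket of dimensions $(1,1,1)$. The polynomial of that submarket again
divides the restriction of $q$, and it vanishes at $(1,F)$. This proves the
claim.

\textbf{Components.} Let $\mathcal C$ be a component of
$\{Y:\det(I+P_Y)=0\}$. Some factor $q\neq\lambda$ vanishes on
$\{-1\}\times\mathcal C$. The set $\{(-s^2,sY):s\neq0,\ Y\in\mathcal C\}$ is a
closed hypersurface of $\{\lambda\neq0\}$ on which $q$ vanishes. By
irreducibility it is all of $\{q=0,\ \lambda\neq0\}$, so it contains $(1,F)$.
Thus $\mathcal C$ contains $\ii F$ or $-\ii F$.

Finally, every $\Sigma$ with $\dg\Sigma$ invertible has the form $g(I+Y)g^\top$
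with $g$ invertible and block-diagonal, and such congruences preserve
criticality. So $R$ is the closure, among invertible matrices, of one of the
irreducible families $\{g(I+Y)g^\top:Y\in\mathcal C\}$.
\end{proof}

Number the sides so that $d_1$ is the largest dimension.

\begin{lemma}\label{lem:positive}
Let $F$ be elementary. Arbitrarily close to each of $I\pm\ii F$ there is a
critical solution $\Sigma$ with $\dg\Sigma=I$, together with some
$\Theta\in\ker H_\Sigma$ whose blocks $\Theta_2,\dots,\Theta_K$ are real positive
definite.
\end{lemma}

\begin{proof}
If $2d_1>N$, discard characteristics of side 1 that $F$ does not use until
equality holds. A pair $(\Sigma,\Theta)$ for this submarket extends to the whole
market as $(\Sigma\oplus I,\Theta\oplus0)$. So we may assume $2d_i\leq N$ for all
$i$. Call a subspace of $\mathbb R^N$ \emph{graded} if it is a direct sum of
subspaces of the $\mathbb R^{d_i}$.

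\textbf{Invariant subspaces.} We show that almost every real $Y\in\cA_G$ has no
graded invariant subspace other than $0$ and $\mathbb R^N$.

Almost every $Y$ is invertible. Indeed, list the characteristics side by side
and let $Q$ be the cyclic shift by $\lfloor N/2\rfloor$ places. Then $Q+Q^\top$
lies in $\cA_G$, and it is invertible because $Q^2$ has odd order.

Suppose that an invertible $Y$ preserves a nontrivial graded subspace, and hence
its orthogonal complement. Let their dimensions be $(d_i')$ and $(d_i'')$, with
sums $N'$ and $N''$. Both restrictions of $Y$ are invertible with zero diagonal
blocks, so $2d_i'\leq N'$ and $2d_i''\leq N''$. The subspace depends on
$\sum_id_i'd_i''$ parameters, and its invariance imposes
$\sum_id_i'(N''-d_i'')$ independent linear conditions on $Y$. The excess of
conditions over parameters is
\[
\sum_id_i'(N''-2d_i'')\geq0 .
\]
Equality requires $2d_i''=N''$ whenever $d_i'>0$. At least two sides have
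$d_i'>0$, so both subspaces would be supported on the same two sides. This
contradicts $K\geq3$. Hence such matrices $Y$ form a null set.

\textbf{A Perron--Frobenius argument} (compare \cite{EH}). Take a real $Y$ near
$\pm F$ with no nontrivial graded invariant subspace. Rescale it slightly so that
the top eigenvalue of $P_Y$ is $1$, and let $\Theta$ be a real eigenvector. Since
$\tr(Y|\Theta|Y|\Theta|)\geq\tr(Y\Theta Y\Theta)$, the matrix
$|\Theta|=\sqrt{\Theta^2}$ is also a top eigenvector. So we may take $\Theta$
positive semidefinite.

If $v\in\ker\Theta$ is supported on one side, then
$0=v^\top\Theta v=v^\top Y\Theta Yv$, so $Yv\in\ker\Theta$. Thus $\ker\Theta$ is
graded and invariant, and it must be zero. The matrix $\Sigma=I+\ii Y$ has
$H_\Sigma=I-P_Y$, so it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
By Lemma~\ref{lem:conic}(ii) and Fact~\ref{f:groups}, it suffices to show that a
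nontrivial meridian of a nonconic component $\cZ$ is a transposition. By
Lemma~\ref{lem:conic}(i), $\cZ$ is the closure of $\phi(R)$ for a component $R$
of the critical hypersurface. The components of $\{\det S=0\}$ are conic, so
Lemma~\ref{lem:components} applies and $R$ contains a point
$\Sigma_0=I\pm\ii F$.

\textbf{A fold.} At $\Sigma_0$ the kernel of $d\phi$ is spanned by $dA=0$,
$dD=F^2$. This moves $\Sigma$ in the direction
$-\Sigma_0F^2\Sigma_0=\mp2\ii F$. By \eqref{eq:elementary}, the Jacobian has a
nonzero derivative in that direction. So $\phi$ has a fold at $\Sigma_0$
(Fact~\ref{f:fold}). Near $\Sigma_0$ the critical set is therefore smooth,
coincides with $R$, and consists of folds, and the line $\ker H_\Sigma$ varies
continuously along it.

Take the critical solution given by Lemma~\ref{lem:positive} and move it slightly
within $R$. We obtain a fold $\Sigma$ over a regular point $p=(A,S)$ of $\cZ$,
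and some $\Theta\in\ker H_\Sigma$, such that $S$ is invertible and the
eigenvalues of $\Theta_jS_j$ have positive real parts for all $j\geq2$.

\textbf{No other branching over $p$.} Put $Z=\Sigma\Theta\Sigma$, so that
$\dg Z=0$. At any solution $\Sigma'$ we have $dS=\dg(\Sigma'(dA-dD)\Sigma')$, and
hence
\[
\tr(\Theta\,dS)-\tr(Z\,dA)=\tr\big((\Sigma'\Theta\Sigma'-Z)(dA-dD)\big).
\]
As $G$ is complete, $dA-dD$ is an arbitrary symmetric matrix. So the linear form
on the left vanishes on the image of $d\phi$ at $\Sigma'$ if and only if
$\Sigma'\Theta\Sigma'=Z$. Taking $\Sigma'=\Sigma$ shows that it vanishes on
$T_p\cZ$.

Let $\Sigma^\sharp$ be the limit of any nontrivial cycle at $p$.
Lemma~\ref{lem:conic}(i) now gives
\[
\Sigma\Theta\Sigma=\Sigma^\sharp\Theta\Sigma^\sharp .
\]
The matrix $\Delta=(\Sigma^\sharp)^{-1}-\Sigma^{-1}$ lies in $\cD$. Multiply the
last display by $(\Sigma^\sharp)^{-1}$ on the left and by $\Sigma^{-1}$ on the
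right. This gives $(I+\Delta\Sigma)\Theta=\Theta(I-\Sigma^\sharp\Delta)$, whose
diagonal blocks read
\[
\Delta_jS_j\Theta_j+\Theta_jS_j\Delta_j=0 .
\]
For $j\geq2$ no two eigenvalues of $\Theta_jS_j$ add up to zero, so this Lyapunov
equation forces $\Delta_j=0$. The first diagonal block of the identity
$\Sigma-\Sigma^\sharp=\Sigma\Delta\Sigma^\sharp$ then reads $0=S_1\Delta_1S_1$.
Hence $\Sigma^\sharp=\Sigma$. Exactly two branches meet at a fold, so the
meridian is a transposition.
\end{proof}

\subsection{Existence of a Closed Form}
An impossibility result is stronger when the class of formulas is wider, so we
use a generous definition. A \emph{ball} is an open ball of real primitives
$(A,S)$ with $S$ positive definite.

\begin{definition}\label{def:closed}
A function is \emph{in closed form} on a ball if its entries lie in the last of a
finite chain of fields $k_0\subset\dots\subset k_n$ of the following kind. The
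fields consist of quotients of complex-valued analytic functions on the ball,
$k_0=\mathbb C(A,S)$, and $k_{j+1}$ is generated over $k_j$ by one of:

(a) a function $u$ whose partial derivatives all lie in $k_j$;

(b) a function $u\neq0$ whose logarithmic partial derivatives all lie in $k_j$;

(c) all the eigenvalues of a Hermitian matrix, of any order, with entries in
$k_j$.
\end{definition}

Operations (a) and (b) give radicals, exponentials, logarithms, trigonometric
functions and their inverses, and indefinite integrals. Operation (c) adds
singular value decompositions, and square roots and other elementary functions
of real symmetric matrices. Because the definition is local, it also covers
formulas that distinguish finitely many cases.

\begin{theorem}\label{thm:main}
Suppose that Assumptions 1 to 3 hold, with any dimensions $d_1,\dots,d_K$.

(i) If $G$ is a forest, every ball contains a ball on which the equilibrium
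covariance $\Sigma$ and the welfare $\mathcal W$ are in closed form.

(ii) If $G$ has a cycle, there is a nonempty open set $\Omega$ of real primitives
such that neither $\Sigma$ nor $\mathcal W$ is in closed form on any ball in
$\Omega$. Without operation (c), neither is in closed form on any ball at all.

(iii) If $G$ is complete and $K\geq3$, both statements in (ii) remain true if one
may also adjoin all the roots of any polynomial of degree less than $\delta$.
\end{theorem}

\begin{proof}
At the equilibrium, $2\mathcal W$ differs from the function $w$ of
\eqref{eq:envelope} by a constant. Each $k_j$ is closed under differentiation. So
by \eqref{eq:envelope}, $\mathcal W$ is in closed form exactly when $\Sigma$ is.

Part (i) follows from Theorem~\ref{thm:formula}(ii). On a dense open set the
eigenvalues involved are analytic with constant multiplicities, and there the
matrix square roots are given by Lagrange interpolation.

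For (ii), we construct real primitives and a set $T$ of at least five simple
solutions with two properties:
\begin{itemize}
\item[(P1)] $T$ is stable under complex conjugation, and it contains the
equilibrium and a nonreal solution.
\item[(P2)] Every permutation of $T$ is produced by continuation along a loop of
complex primitives on which $S$ is invertible and the members of $T$ stay simple.
\end{itemize}

\textbf{The triangle.} Take three sides with one characteristic each and $S=I$.
Write $(a,b,c)=(A_{23},A_{13},A_{12})$ and
$(x,y,z)=(\Sigma_{23},\Sigma_{13},\Sigma_{12})$. The conditions are
\[
(x-yz,\ y-xz,\ z-xy)=(a,b,c)\det\Sigma ,
\]
and a solution is simple when $1+2x^2y^2z^2-x^4-y^4-z^4\neq0$.

At $(a,b,c)=(1,1,1)$ there are five simple solutions: $x=y=z=\pm1/\sqrt2$ and the
three permutations of $(0,-1,-1)$. So $\delta\geq5$. At $(a,b,c)=(2,1,1)$ there
is the simple solution $(-1,\omega,\bar\omega)$, where $\omega=e^{2\pi\ii/3}$.
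Choose real primitives near this second point and outside $\cH$, and let $T$ be
the set of all solutions there. Then (P1) holds, and Theorem~\ref{thm:galois}
gives (P2).

\textbf{Longer cycles.} Suppose that $T$ has been constructed for a cycle of
one-dimensional sides. Replace an edge $kl$ with affinity $a$ by a new side $0$,
and set
\[
A_{0k}=1/\varepsilon,\qquad A_{0l}=a,\qquad S_0=S_k .
\]
Write $D_0=1/(\varepsilon s)$ and eliminate the new side by a Schur complement.
The conditions become the following: $\hat\Sigma$ solves the old system with $sa$
in place of $a$, and
\[
s^2\big(\hat\Sigma_{kk}+2\varepsilon a\hat\Sigma_{kl}
+\varepsilon^2a^2\hat\Sigma_{ll}\big)+\varepsilon s=S_k .
\]
Since $S_k\neq0$, at $\varepsilon=0$ each simple solution of the old system gives
a nondegenerate solution of these equations with $s=1$.

Apply the implicit function theorem along the finitely many loops in (P2). For one
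small $\varepsilon>0$, it lifts the members of $T$ to distinct simple solutions
along all of them. The lift commutes with continuation and with conjugation. The
lift of the equilibrium is positive definite, because $D_0>0$ and $\hat\Sigma$ is
positive definite. So (P1) and (P2) hold for the longer cycle.

\textbf{Any graph with a cycle.} Choose a cycle in $G$ and one characteristic on
each of its sides. Give all other characteristics unit variance, and set all
remaining entries of $A$ and $S$ to zero. A solution $\Sigma'$ for the cycle, with
variances $S'$, extends to $\Sigma'\oplus I$. The operator $H_{\Sigma'\oplus I}$
is the direct sum of $H_{\Sigma'}$, multiplication by $S'$ on the mixed entries,
and the identity. So simple solutions stay simple, and (P1) and (P2) hold for $G$.

Let $\Omega$ be a small ball around these primitives, to which $T$ continues with
the same properties.

\textbf{The obstruction.} Suppose that $\Sigma$ is in closed form on a ball in
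$\Omega$. Shrink the ball so that it avoids $\cH$. Let $E$ be the field generated
over $k_0$ by the entries of all $\delta$ solutions, and put
\[
\Gamma^{(j)}=\Gal(Ek_j/k_j)\subset\Gamma .
\]
Let $L_j$ be the group of permutations of $T$ induced by the elements of
$\Gamma^{(j)}$ that preserve $T$. The loops in (P2) can be perturbed to avoid
$\cH$, so $L_0$ is the symmetric group of $T$.

Let $\gamma$ denote complex conjugation of functions. After each step of type (a)
or (b) we also adjoin the conjugate function, which is a step of the same type.
So we may assume that $\gamma$ preserves $k_j$ whenever (c) is applied.

We show by induction that $L_j$ contains the alternating group of $T$.

Consider first a step of type (a) or (b). If $u$ is transcendental over $k_j$, the
Galois group does not change. If it is algebraic, then $k_{j+1}/k_j$ is cyclic by
Fact~\ref{f:liouville}. In both cases $L_{j+1}$ contains the commutator subgroup
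of $L_j$, which is the alternating group.

Now consider a step of type (c). The extension $k_{j+1}/k_j$ is Galois, so
$L_{j+1}$ is normal in $L_j$. Let $g\in\Gamma^{(j)}$ preserve $T$, and extend it
to $Ek_{j+1}$. It permutes the adjoined eigenvalues. These are real, so $\gamma$
fixes each of them. Hence $\gamma g\gamma^{-1}g^{-1}$ fixes $k_{j+1}$ pointwise
and induces an element of $L_{j+1}$. By (P1), $\gamma$ permutes $T$ nontrivially,
so it fails to commute with some even permutation. Thus $L_{j+1}$ is nontrivial,
and by Fact~\ref{f:groups} it contains the alternating group.

At the end of the chain, $L_n$ still moves the equilibrium. This is impossible if
the entries of the equilibrium lie in $k_n$.

Conjugation was used only for (c). On any ball that avoids $\cH$, the transitivity
of $\Gamma$ lets us carry $T$ to a set that contains the equilibrium, and the rest
of the argument applies. This proves the second statement of (ii).

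\textbf{Equations of lower degree.} For (iii), take $T$ to be the set of all
$\delta\geq5$ solutions. Theorem~\ref{thm:galois} gives (P2), and (P1) holds on
$\Omega\setminus\cH$. The roots of a polynomial of degree less than $\delta$
generate a Galois extension of degree at most $(\delta-1)!<\delta!/2$. So $L_{j+1}$
is again a nontrivial normal subgroup of $L_j$. The conjugate roots are adjoined in
a second step of the same kind, and the induction continues as before.
\end{proof}

The triangle shows the obstruction concretely. Let $S=I$ and $\xi=1/\det\Sigma$.
The conditions say that $D_2D_3-a^2$, $D_1D_3-b^2$, $D_1D_2-c^2$ and $\det(D-A)$
all equal $\xi$. With $\eta=abc$ and $\mu=a^2b^2+b^2c^2+c^2a^2$, eliminating $D$
gives
\[
(\xi+2\eta)^2(\xi+a^2)(\xi+b^2)(\xi+c^2)=(\xi^3-\mu\xi-2\eta^2)^2 .
\]
After division by $\xi$ this is a quintic, in agreement with the count $\delta=5$
in \cite{AZ}. Near $(a,b,c)=(1,1,1)$ all five solutions are real. A polynomial
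with simple real roots is the characteristic polynomial of a symmetric tridiagonal
matrix, obtained from its Sturm sequence by square roots. So operation (c) does
give a local formula there, and the set $\Omega$ in Theorem~\ref{thm:main} cannot
in general be taken to be the whole space.

Fixing the surplus does not remove the obstruction. Take
$\Phi=x_1x_2+x_1x_3+x_2x_3$, which corresponds to the usual quadratic transport
cost, and let only the variances vary. The choice $S=(bc/a,\,ac/b,\,ab/c)$
standardizes to any positive triple $(a,b,c)$. Hence entropic transport among
three normal laws on the line has no general closed form either.

\subsection{Identification Problem}
Cycles cause no difficulty for the inverse problem. By \eqref{eq:system},
$A_{ij}=-\sigma(\Sigma^{-1})_{ij}$ for $i\neq j$, as noted in \cite{NFP}. The
identification formula of \cite{BG} therefore extends to every graph, although
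their equilibrium formula does not.

\section{Conclusion}\label{sec:conclusion}

The closed form of Bojilov and Galichon extends to a many-sided market exactly
when the interaction graph is a forest. With a cycle, the equilibrium is still a
nested matrix square root, but no finite formula in the sense of
Definition~\ref{def:closed} can replace it. When all sides interact, an equation
of the full degree $\delta$ cannot be avoided.

One finer question is left open. For an incomplete graph with a cycle, we have
shown only that a subgroup of $\Gamma$ induces all permutations of five
solutions. This settles the existence of a closed form, but it does not identify
$\Gamma$. We expect the full symmetric group for every $2$-connected graph.
Lemma~\ref{lem:conic} reduces this to showing that the nontrivial nonconic
meridians are transpositions.

\appendix
\section*{Appendix: Standard Facts}

\begin{fact}\label{f:lip}
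Let $M$ and $M'$ be real symmetric, and let $h$ be $\kappa$-Lipschitz on an
interval containing their spectra. Then $\|h(M)-h(M')\|\leq\kappa\|M-M'\|$.
\end{fact}

\begin{fact}[see \cite{H}]\label{f:cover}
A dominant morphism from an irreducible complex variety of dimension $n$ to
$\mathbb C^n$ is a connected finite unramified covering over the complement of
some hypersurface. Its monodromy group is the Galois group, over the rational
functions, of the field generated by the coordinates of all its local inverses.
\end{fact}

\begin{fact}\label{f:meridian}
Removing a hypersurface from a smooth connected complex variety induces a
surjection of fundamental groups. Its kernel is generated by the meridians of the
components removed. The meridians of one irreducible component are conjugate.
\end{fact}

\begin{fact}\label{f:groups}
A transitive group on a finite set with at least two points contains an element
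without fixed points. A transitive group generated by transpositions is the full
symmetric group. On five or more points, the alternating group is its own
commutator subgroup and has trivial centralizer in the symmetric group, and every
nontrivial normal subgroup of either group contains it.
\end{fact}

\begin{fact}\label{f:fold}
Suppose that the differential of a holomorphic map between $n$-dimensional
manifolds has a one-dimensional kernel at a point, and that the Jacobian has a
nonzero derivative along this kernel. Then the map has a \emph{fold} there: in
suitable local coordinates it is
$(z_1,\dots,z_n)\mapsto(z_1^2,z_2,\dots,z_n)$.
\end{fact}

\begin{fact}[Liouville; see \cite{Kh}]\label{f:liouville}
Suppose that $u$ in Definition~\ref{def:closed} is algebraic over $k_j$, with
minimal polynomial $u^m+c_1u^{m-1}+\dots+c_m$. Differentiating this relation shows
that $mu+c_1$ is constant in case (a), and that $u^m/c_m$ is constant in case (b).
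In both cases $k_j(u)/k_j$ is a cyclic Galois extension.
\end{fact}

\end{document}
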